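\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbh}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the snowflake embedding theorem for Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Tao on the Heisenberg group, Ryoo proved that for $0<\eps<1/2$ the snowflake $(G,d_G^{1-\eps})$ of a Carnot group $G$ embeds with distortion $O_G(\eps^{-1/2})$ into a Euclidean space whose dimension depends only on $G$. We give a short elementary proof. We add up bump functions multiplied by constant unit vectors, and each vector is found by solving a bounded number of homogeneous linear equations. The proof needs no Nash--Moser iteration, no extension of orthonormal vector fields, and no probability. Separately, we show that a random choice of the vectors makes the target dimension linear in the Hausdorff dimension of $G$.
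\end{abstract}

\maketitle

\section{Introduction}

An embedding $f$ of a metric space $(X,d_X)$ into a Euclidean space has \emph{distortion} at most $\kappa$ if, for some $c>0$,
\[
c\,d_X(p,q)\le |f(p)-f(q)|\le c\kappa\, d_X(p,q),\quad p,q\in X.
\]
Raising $d_X$ to a power $1-\eps\in(0,1)$ produces another metric space, the \emph{$(1-\eps)$-snowflake} of $X$.

We study snowflakes of Carnot groups, for which \cite{LD} is a general reference. A \emph{Carnot group} is a simply connected Lie group $G$ with Lie algebra $V_1\oplus\cdots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$, together with a norm on $V_1$. It carries the following structure.
\begin{itemize}[leftmargin=*]
\item A piecewise smooth curve is \emph{horizontal} if its velocity, translated on the left to the identity $e_G$, lies in $V_1$. The norm assigns a length to such a curve, and $d_G(p,q)$ is the infimum of the lengths of horizontal curves from $p$ to $q$. This metric is left-invariant.
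\item The \emph{dilation} $\delta_\lambda$, $\lambda>0$, is the automorphism of $G$ whose differential is multiplication by $\lambda^i$ on $V_i$. It multiplies distances by $\lambda$ and Haar measure by $\lambda^{n_h}$, where $n_h=\sum_i i\dim V_i$ is the Hausdorff dimension of $G$.
\end{itemize}
We write $k=\dim V_1$. Our purpose is to give a short proof of the following theorem, due to Tao \cite{Tao} for the Heisenberg group $\bbh^3$ and to Ryoo \cite[Theorem 1.1]{Ryoo} in general.\footnote{The notations $P=O_G(Q)$ and $P\lesssim_G Q$ mean that $P\le cQ$ with $c$ depending only on $G$.}

\begin{theorem}\label{main}
Let $G$ be a Carnot group. There is an integer $D_G$ such that, whenever $0<\eps<1/2$, the space $(G,d_G^{1-\eps})$ embeds into $\bbr^{D_G}$ with distortion $O_G(\eps^{-1/2})$.
\end{theorem}

The dimension produced by the short proof is at least exponential in $n_h$, as is the one in \cite{Ryoo}. A variant of the argument, which plays no part in the proof of Theorem \ref{main}, does better.

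\begin{theorem}\label{linear}
Theorem \ref{main} holds with $D_G=k+6n_h+1\le 7n_h+1$.
\end{theorem}

This is best possible up to a universal factor, since the snowflake has Hausdorff dimension $n_h/(1-\eps)$. For $\bbh^3$ the target is $\bbr^{27}$.

The subject begins with Assouad \cite{Assouad}, who embedded the $(1-\eps)$-snowflake of any $K$-doubling metric space with distortion $O_K(\eps^{-1/2})$ into a Euclidean space whose dimension grows as $\eps\to0$. This distortion cannot be improved for $\bbh^3$; see \cite[Section 4]{NN}. Naor and Neiman \cite{NN} obtained dimension $O(\theta^{-1}\log K)$ and distortion $O_K(\eps^{-1-\theta})$ for any $0<\theta\le1$, and David and Snipes \cite{DS} gave a deterministic proof that the dimension can be independent of $\eps$. Whether every doubling space admits both the sharp distortion and a bounded dimension, or even dimension $O(\log K)$, is asked in \cite[Questions 1.3 and 1.4]{Ryoo}; see also \cite[Conjecture 14]{NR}. We do not settle these questions. Since $K\ge2^{n_h}$ for a Carnot group, Theorem \ref{linear} attains dimension $O(\log K)$ in this class, with a distortion constant that depends on $G$.

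To our knowledge, the arguments of \cite{Tao,Ryoo} are the only earlier proofs of Theorem \ref{main}. Like \cite{NN,DS}, they work from coarse scales to fine ones. Given the sum $\psi$ of the coarser terms, one adds a term $\phi$ oscillating at the current scale, say $1$. Tao's idea, in the spirit of the normal perturbations of Nash \cite{Nash}, is to make the horizontal derivatives of $\phi$ orthogonal to those of $\psi$. Squared gradients then add, and as only about $1/\eps$ scales matter, the gradient stays of size $\eps^{-1/2}$. Exact orthogonality is a differential equation for $\phi$ whose obvious solution loses derivatives. It is solved in \cite{Tao,Ryoo} by Littlewood--Paley theory, a Nash--Moser scheme, and an extension theorem for orthonormal vector fields. Quantitative linear independence of the higher derivatives must also be carried through the induction, and the lower bound is deduced from it by Taylor expansion.

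We instead take $\phi=\sum_j f_jv_j$, where $f_j$ is a bump function centered at a net point $x_j$, and $v_j$ is a \emph{constant} unit vector orthogonal to the $k$ horizontal derivatives of $\psi$ \emph{at the single point} $x_j$. Constant vectors cost no derivatives. Although $\nabla\psi$ may be as large as $\eps^{-1/2}$, the second derivatives of $\psi$ form a geometric series and are bounded uniformly in $\eps$. Hence the scalar function $\langle\psi,v_j\rangle$, whose horizontal gradient vanishes at $x_j$, has a bounded gradient near $x_j$. If $v_j$ is also orthogonal to the vectors of nearby bumps of comparable size, as in Assouad's coloring, this gradient is even small. That one estimate gives both halves of the theorem. It bounds the cross term in $|\nabla(\psi+\phi)|^2$ by a constant, which is all that the upper bound requires. It also shows that, in the direction $v_j$, the finished map is close to $f_j$ plus a constant near $x_j$, which gives the lower bound.

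The closest earlier construction is in Ryoo's recent note \cite{Ryoo26}, which embeds snowflakes of doubling subsets of Hilbert space with distortion $O_K(\eps^{-1/2-\theta})$ in dimension $K^7+O(\theta^{-1}\log K)$. Lemma 5 of that note already uses constant vectors orthogonal to derivatives at net points, and controls the cross term by second derivatives. Our upper bound is the same argument on a Carnot group. The lower bound in \cite{Ryoo26} comes from the Lov\'asz local lemma on a net whose mesh shrinks with $\eps$, and this is where the factor $\eps^{-\theta}$ is lost. Our contribution is to read off the lower bound from the orthogonality itself, deterministically and without loss.

Section \ref{sec:prelim} collects the standard facts that we use. The vectors $v_j$ are chosen in Section \ref{sec:iteration}, and Theorem \ref{main} is deduced in Section \ref{sec:embedding}. Section \ref{sec:linear} proves Theorem \ref{linear}.

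\section{Preliminaries}\label{sec:prelim}

Throughout, $0<\eps<1/2$, $d=d_G$, and $B_r(x)$ is the open ball of radius $r$ about $x$. The metric $d$ induces the manifold topology of $G$, and its balls have compact closure \cite{LD}. Euclidean norms and inner products are written $|\cdot|$ and $\langle\cdot,\cdot\rangle$.

\subsection{Horizontal derivatives}
Changing the norm on $V_1$ changes $d$ and $d^{1-\eps}$ by factors bounded independently of $\eps$, so we take this norm to be Euclidean. Let $X_1,\dots,X_k$ be an orthonormal basis of $V_1$, viewed as left-invariant vector fields. For a smooth map $F$ from $G$ to a Euclidean space, put $\nabla F=(X_1F,\dots,X_kF)$ and $\nabla^2F=\nabla(\nabla F)$. A horizontal curve of length less than $R$ starting at $x$ stays in $B_R(x)$. Integrating along such curves gives
\begin{equation}\label{mvt}
|F(p)-F(x)|\le d(p,x)\sup_{B_R(x)}|\nabla F|,\quad p\in B_R(x).
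\end{equation}

\subsection{Separated sets}
A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. The balls of radius $r/2$ about these points are disjoint, so a comparison of Haar measures shows that
\begin{equation}\label{packing}
\text{an $r$-separated set has at most $(2\lambda+1)^{n_h}$ points in any ball of radius $\lambda r$.}
\end{equation}

\subsection{Choice of constants}\label{sec:constants}
Fix a smooth function $\eta:G\to[0,1]$ that equals $1$ on $B_1(e_G)$ and has compact support in $B_2(e_G)$. Choose $C\ge1$ with $|\nabla\eta|,|\nabla^2\eta|\le C$, and then integers $N,a,A,D$ with
\[
N=19^{n_h},\qquad A=2^a\ge(32CN)^2,\qquad D=k+aN.
\]
All of these depend only on $G$.

\subsection{Reduction to finite sets}\label{sec:finite}
As in \cite{Assouad}, it is enough to embed every finite subset of $G$ into the same Euclidean space with the same upper and lower bounds. Indeed, take an increasing sequence of finite sets that contain $e_G$ and have dense union, and translate their embeddings so that $e_G\mapsto0$. The images of each point then form a bounded sequence, so a diagonal subsequence converges pointwise on the union. The limit obeys the same bounds, and so does its continuous extension to $G$.

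\section{The iteration lemma}\label{sec:iteration}

Fix a finite set $S\subset G$ with at least two points. Call $r\in2^{\bbz}$ a \emph{scale} if $3r\le d(p,q)<6r$ for some $p,q\in S$. For each of the finitely many scales $r$, choose a maximal $r$-separated subset $\mathcal N_r$ of $S$. Every point of $S$ is then at distance less than $r$ from $\mathcal N_r$. List all pairs $(x,r)$ with $x\in\mathcal N_r$ as $(x_1,r_1),\dots,(x_J,r_J)$, so that $r_1\ge\dots\ge r_J$, and put
\[
f_j(p)\coloneqq r_j^{1-\eps}\,\eta\big(\delta_{1/r_j}(x_j^{-1}p)\big),\quad p\in G.
\]
The function $f_j$ equals $r_j^{1-\eps}$ on $B_{r_j}(x_j)$ and is supported in $B_{2r_j}(x_j)$. By left-invariance and scaling,
\begin{equation}\label{bump}
0\le f_j\le r_j^{1-\eps},\qquad |\nabla f_j|\le Cr_j^{-\eps},\qquad |\nabla^2f_j|\le Cr_j^{-1-\eps}.
\end{equation}
By \eqref{packing}, a ball of radius $9r$ contains at most $N$ points of $\mathcal N_r$. In particular, each point of $G$ lies in the supports of at most $N$ bumps of each scale. Summing geometric series with ratios $2^{-1-\eps}\le 1/2$ and $2^{-1+\eps}\le3/4$, we get, for every $\rho\in2^{\bbz}$, the pointwise bounds
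\begin{equation}\label{sums}
\sum_{i:\,r_i\ge\rho}|\nabla^2f_i|\le2CN\rho^{-1-\eps},\qquad \sum_{i:\,r_i\le\rho}f_i\le4N\rho^{1-\eps}.
\end{equation}

\begin{lemma}[choice of directions]\label{key}
There are unit vectors $v_1,\dots,v_J\in\bbr^D$ with the following property. Put
\[
\Phi_j\coloneqq\sum_{i\le j}f_iv_i,\qquad h_j\coloneqq\langle\Phi_{j-1},v_j\rangle,\qquad t_j\coloneqq\langle\Phi_J-\Phi_j,v_j\rangle,
\]
where $\Phi_0=0$. Then, for each $j$, the following estimates hold on $B_{7r_j}(x_j)$.
\begin{enumerate}[leftmargin=*]
\item (earlier terms are nearly constant in the direction $v_j$)
\begin{equation}\label{earlier}
|\nabla h_j|\le\tfrac1{32}\,r_j^{-\eps}.
\end{equation}
\item (later terms are small in the direction $v_j$)
\begin{equation}\label{later}
|t_j|\le\tfrac18\,r_j^{1-\eps}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Call two distinct indices $i,j$ \emph{neighbors} if
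\[
A^{-1}<r_i/r_j<A\qquad\text{and}\qquad d(x_i,x_j)<9\max\{r_i,r_j\}.
\]
A neighbor $i<j$ of $j$ has one of the $a$ scales $r_j,2r_j,\dots,2^{a-1}r_j$, and $x_i\in B_{9r_i}(x_j)$. At most $aN$ indices meet these two conditions, and $j$ is one of them. So $j$ has at most $aN-1$ neighbors $i<j$.

Given $v_1,\dots,v_{j-1}$, let $v_j$ be any unit vector orthogonal to
\begin{equation}\label{rule}
X_1\Phi_{j-1}(x_j),\ \dots,\ X_k\Phi_{j-1}(x_j),\qquad\text{and to $v_i$ for every neighbor $i<j$ of $j$.}
\end{equation}
Such a vector exists because this list contains at most $k+aN-1=D-1$ vectors.

Now fix $j$, and let $i\ne j$ satisfy $A^{-1}<r_i/r_j<A$. If $i$ and $j$ are neighbors, then $\langle v_i,v_j\rangle=0$. If not, then $d(x_i,x_j)\ge2r_i+7r_j$, so $f_i$ vanishes on $B_{7r_j}(x_j)$. Therefore, on this ball,
\[
h_j=\sum_{i:\,r_i\ge Ar_j}\langle v_i,v_j\rangle f_i,\qquad t_j=\sum_{i:\,r_i\le r_j/A}\langle v_i,v_j\rangle f_i,
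\]
and \eqref{sums} gives
\[
|\nabla^2h_j|\le2CNA^{-1}r_j^{-1-\eps},\qquad |t_j|\le4NA^{-1/2}r_j^{1-\eps}.
\]
By \eqref{rule} we have $\nabla h_j(x_j)=0$. Applying \eqref{mvt} to $\nabla h_j$ thus yields $|\nabla h_j|\le14CNA^{-1}r_j^{-\eps}$ on the ball. Both estimates now follow from $A\ge(32CN)^2$.
\end{proof}

\section{The embedding}\label{sec:embedding}

\begin{proposition}\label{bounds}
The map $\Phi\coloneqq\Phi_J:G\to\bbr^D$ of Lemma \ref{key} satisfies
\[
\tfrac1{12}\,d(p,q)^{1-\eps}\le|\Phi(p)-\Phi(q)|\le17CN\eps^{-1/2}d(p,q)^{1-\eps},\quad p,q\in S.
\]
\end{proposition}

\begin{proof}
Let $p,q\in S$ be distinct, and let $r$ be the scale with $3r\le d(p,q)<6r$. Choose $j$ with $r_j=r$ and $d(p,x_j)<r$. Then $2r<d(q,x_j)<7r$.

\medskip
\noindent\underline{The lower bound}:
We have $\langle\Phi,v_j\rangle=f_j+h_j+t_j$, with $f_j(p)=r^{1-\eps}$ and $f_j(q)=0$. Comparing both $p$ and $q$ with $x_j$, we obtain from \eqref{mvt} and \eqref{earlier} that
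\[
|h_j(p)-h_j(q)|\le(r+7r)\cdot\tfrac1{32}r^{-\eps}=\tfrac14r^{1-\eps}.
\]
By \eqref{later}, also $|t_j(p)-t_j(q)|\le\frac14r^{1-\eps}$. Hence
\[
|\Phi(p)-\Phi(q)|\ge\langle\Phi(p)-\Phi(q),v_j\rangle\ge\tfrac12r^{1-\eps}\ge\tfrac1{12}\,d(p,q)^{1-\eps}.
\]

\medskip
\noindent\underline{The upper bound}:
For every $i$ we have $\Phi_i=\Phi_{i-1}+f_iv_i$ with $v_i$ constant, so
\begin{equation}\label{pythagoras}
|\nabla\Phi_i|^2-|\nabla\Phi_{i-1}|^2=2\langle\nabla f_i,\nabla h_i\rangle+|v_i|^2|\nabla f_i|^2.
\end{equation}
The right-hand side vanishes off the support of $f_i$. On the support it is at most $2C^2r_i^{-2\eps}$, by \eqref{bump} and \eqref{earlier}. Sum over $i\le j$. At any point of $G$ at most $N$ terms of each scale contribute, so
\[
|\nabla\Phi_j|^2\le2C^2N\sum_{n\ge0}(2^nr)^{-2\eps}=\frac{2C^2N}{1-4^{-\eps}}\,r^{-2\eps}\le\frac{2C^2N}{\eps}\,r^{-2\eps}.
\]
Here we used that $1-4^{-\eps}\ge\eps$ on $[0,1/2]$, by concavity. Moreover, $|\Phi-\Phi_j|\le4Nr^{1-\eps}$ by \eqref{sums}. Applying \eqref{mvt} to $\Phi_j$, we conclude that
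\[
|\Phi(p)-\Phi(q)|\le\big(6C\sqrt{2N/\eps}+8N\big)r^{1-\eps}\le17CN\eps^{-1/2}d(p,q)^{1-\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $C$, $N$ and $D$ depend neither on $S$ nor on $\eps$. By Proposition \ref{bounds} and subsection \ref{sec:finite}, the space $(G,d^{1-\eps})$ embeds into $\bbr^D$ with distortion at most $204CN\eps^{-1/2}$.
\end{proof}

\section{Reducing the target dimension}\label{sec:linear}

The proof of Theorem \ref{main} is complete, and we turn to the supplementary Theorem \ref{linear}. All but $k$ of the conditions in \eqref{rule} serve to make neighbors orthogonal. We now drop those conditions and choose the vectors at random, following \cite{NN} and, more closely, \cite[Lemma 5]{Ryoo26}. The difference from \cite{Ryoo26} is that we project away the $k$ large directions before discretizing, so that the mesh need not depend on $\eps$.

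We use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} in the following form. Suppose that each of finitely many events has probability at most $\beta$ and is mutually independent of all but at most $\Delta$ of the others. If $e\beta(\Delta+1)\le1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem \ref{linear}]
Keep $C$ and $N$ from subsection \ref{sec:constants}, and set $m=6n_h+1$ and $L=9CN$. Let $A$ now be a power of $2$ so large that
\begin{equation}\label{newA}
\tau\coloneqq A^{-1/2}\qquad\text{satisfies}\qquad e\cdot544^{n_h}(5L)^m\,\tau\le1.
\end{equation}
Fix a finite set $S\subset G$. The scales are now those $r\in A^{\bbz}$ with $3r\le d(p,q)<3Ar$ for some $p,q\in S$. Define $x_j,r_j,f_j$ from these scales as in Section \ref{sec:iteration}; the bounds \eqref{bump} and \eqref{sums} remain valid. We will choose $v_j\in\bbr^{k+m}$ with $|v_j|\le1$, one scale at a time from largest to smallest, and define $\Phi_j$, $h_j$ and $\Phi$ by the same formulas as before.

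Fix a scale $r$, let $I=\{j:r_j=r\}$, and suppose that $\psi=\sum_{r_i>r}f_iv_i$ has been constructed. For $j\in I$, choose an $m$-dimensional subspace $E_j$ orthogonal to $X_1\psi(x_j),\dots,X_k\psi(x_j)$, and let $P_j$ be the orthogonal projection onto $E_j$. Let the vectors $v_j$, $j\in I$, be independent, with $v_j$ uniformly distributed in the unit ball of $E_j$.

We have $\nabla(P_j\psi)(x_j)=0$, and $|\nabla^2\psi|\le2CNA^{-1}r^{-1-\eps}$ by \eqref{sums}. So \eqref{mvt} gives $|\nabla(P_j\psi)|\le8CNr^{-\eps}$ on $B_{4Ar}(x_j)$. Since $\sum_{i\in I}|\nabla f_i|\le CNr^{-\eps}$, for every outcome and every $I'\subset I$ we have
\begin{equation}\label{projected}
\Big|\nabla P_j\Big(\psi+\sum_{i\in I'}f_iv_i\Big)\Big|\le Lr^{-\eps}\quad\text{on }B_{4Ar}(x_j).
\end{equation}

Let $T_j$ be the set of $(p,q)\in S\times S$ with $d(p,x_j)<r$ and $3r\le d(p,q)<3Ar$. Let $T_j'$ be a maximal $\tau r$-separated subset of $T_j$ for the maximum metric on $G\times G$. The sets $B_{\tau r/2}(p)\times B_{\tau r/2}(q)$, $(p,q)\in T_j'$, are disjoint subsets of $B_{2r}(x_j)\times B_{4Ar}(x_j)$, so
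\[
|T_j'|\le(4/\tau)^{n_h}(8A/\tau)^{n_h}=(32A^2)^{n_h}.
\]
Put $\Psi=\psi+\sum_{i\in I}f_iv_i$, and let $\mathcal B_j$ be the event that
\[
|P_j(\Psi(p)-\Psi(q))|\le5L\tau r^{1-\eps}\quad\text{for some }(p,q)\in T_j'.
\]
For each such pair, $f_j(p)=r^{1-\eps}$ and $f_j(q)=0$. Hence $P_j(\Psi(p)-\Psi(q))=r^{1-\eps}(v_j+w)$, where $w\in E_j$ is independent of $v_j$. Comparing volumes in $E_j$ and taking a union bound, we find
\[
\Pr(\mathcal B_j)\le\beta\coloneqq(32A^2)^{n_h}(5L\tau)^m.
\]
The event $\mathcal B_j$ is determined by the $v_i$, $i\in I$, with $d(x_i,x_j)<4Ar$. It is therefore mutually independent of the $\mathcal B_i$ with $d(x_i,x_j)\ge8Ar$, and by \eqref{packing} we may take $\Delta+1=(17A)^{n_h}$. Since $A^{3n_h}\tau^m=\tau$, the condition $e\beta(\Delta+1)\le1$ is exactly \eqref{newA}. Fix an outcome in which no $\mathcal B_j$ occurs, and proceed to the next scale. This completes the construction.

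\medskip
\noindent\underline{The lower bound}:
Any pair $(p,q)$ of distinct points of $S$ lies in some $T_j$. Let $r=r_j$, and let $\Psi$ be as above for this scale. Choose $(p',q')\in T_j'$ with $d(p,p'),d(q,q')<\tau r$. Both $B_{\tau r}(p')$ and $B_{\tau r}(q')$ lie in $B_{4Ar}(x_j)$, so \eqref{mvt} and \eqref{projected} give
\[
|P_j(\Psi(p)-\Psi(q))|\ge5L\tau r^{1-\eps}-2L\tau r^{1-\eps}=3L\tau r^{1-\eps}.
\]
By \eqref{sums}, $|\Phi-\Psi|\le4N(r/A)^{1-\eps}\le L\tau r^{1-\eps}$. Consequently
\[
|\Phi(p)-\Phi(q)|\ge L\tau r^{1-\eps}\ge\frac{L\tau}{3A}\,d(p,q)^{1-\eps}.
\]

\medskip
\noindent\underline{The upper bound}:
For every $i$ we have $h_i=\langle P_i\Phi_{i-1},v_i\rangle$, so \eqref{projected} gives $|\nabla h_i|\le Lr_i^{-\eps}$ on the support of $f_i$. The right-hand side of \eqref{pythagoras} is thus at most $(2CL+C^2)r_i^{-2\eps}$ there, and zero elsewhere. With $p,q,j,r$ as above, summing over $i\le j$ as in Proposition \ref{bounds} yields $|\nabla\Phi_j|\lesssim_G\eps^{-1/2}r^{-\eps}$ on $G$. Since $|\Phi-\Phi_j|\le4Nr^{1-\eps}$ and $3r\le d(p,q)<3Ar$, we obtain
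\[
|\Phi(p)-\Phi(q)|\lesssim_G\eps^{-1/2}d(p,q)^{1-\eps}.
\]
The constants in both bounds depend only on $G$, so the theorem follows from subsection \ref{sec:finite}.
\end{proof}

\end{document}
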